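# The residue formula for symplectic quotients in complex oriented cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a compact connected Lie group $K$ act on a compact symplectic manifold, with a moment map for which $0$ is a regular value. The residue formula of Jeffrey and Kirwan computes intersection pairings on the reduced space, with complex coefficients, from the fixed points of a maximal torus. We prove this formula in every complex oriented cohomology theory of finite height, with residues taken on the formal group. The original formula is the case of height zero.

Division by the order of the Weyl group is replaced by a Gysin map, and we show that this cannot be improved. In Morava K-theory of height $n$ at $p$, the fixed point data always determine the pairings if and only if any $n$ commuting elements of $p$-power order in $K$ lie in a torus.

For free quotients we deduce a formula valid in all complex oriented theories. In ordinary cohomology with arbitrary coefficients its only denominator is the torsion index of $K$, which is optimal. When that index is $1$, we obtain all relations in the integral cohomology ring of the quotient.

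## 1. Introduction

Let $K$ be a compact connected Lie group, with maximal torus $T$ of dimension $l$ and Weyl group $W$. Let $X$ be a compact connected Hamiltonian $K$-manifold with moment map $\mu:X\to\mathfrak k^*$. We assume that $0$ is a regular value, and put $Z=\mu^{-1}(0)$ and $\mathcal M=Z/K$.

With complex coefficients, two theorems describe the cohomology ring of the orbifold $\mathcal M$. Kirwan's theorem [Ki] supplies generators: the map $H_K^*(X)\to H^*(\mathcal M)$ is onto. The residue formula of Jeffrey and Kirwan [JK, Theorem 8.1] supplies relations: it expresses $\int_{\mathcal M}\eta$ in terms of the restriction of $\eta\in H^*_K(X)$ to $X^T$.

Pomerleano and Teleman [PT] have removed the restriction on coefficients from the first theorem. They prove surjectivity in Morava K-theory, and over $\mathbb Z$ when $K$ acts freely on $Z$. Our aim is to do the same for the second theorem. Its known proofs divide by integers at three points. They integrate over auxiliary orbifolds, even when $\mathcal M$ is smooth; they invert Euler classes; and they divide by $|W|$.

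Let $E$ be a complex oriented theory, and let $[k](x)$ be the $k$-series of its formal group law. We say that $E$ has *finite height at* $p$ if $[p](x)$ is a unit of $E^*((x))$. Complex cohomology and the Morava K-theories $\mathbb K(n)$ have finite height at every prime. Let $\pi_*:E^*(BT)\to E^*(BK)$ be integration over $K/T$. Our main result is the following.

**Theorem 4.1.** *Suppose $E$ has finite height at each prime that divides the number of components of some stabilizer of the $T$-action on $X$. Then for $\eta\in E_K^*(X)$, $\sigma\in E^*(BT)$ and small generic $\epsilon\in\mathfrak t^*$,*
$$
\int_{\mathcal M}(\pi_*\sigma)\,\eta=\sum_{F\in\mathcal F}\operatorname{Res}^{\mu_T(F)-\epsilon}\left(\sigma\,\varpi_-\int_F\frac{i_F^*\eta}{e_F}\right).
$$

Here $\mu_T$ is the moment map of $T$, $\mathcal F$ is the set of components of $X^T$, and $e_F$ is the equivariant Euler class of the normal bundle of $F$. We write $\varpi_\pm=\prod_{\gamma>0}e(\pm\gamma)$ for the product of the Euler classes of the positive or negative roots. The residue (Definition 3.2) is an explicit finite sum of Laurent coefficients, taken against the invariant differential $\theta(x)\,dx$, where
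$$\theta(x)=\sum_{m\ge0}[\mathbb P^m]\,x^m .$$

For complex cohomology, the choice $\sigma=\varpi_+/|W|$ gives the formula of [JK]. For $K=SU(2)$ and any $E$ as in the theorem, one obtains
$$
\int_{\mathcal M}\eta=\operatorname{res}_x\left(\theta(x)\,\frac{x\,[2](x)\,[-2](x)}{x-[-1](x)}\sum_{\mu_T(F)>0}\int_F\frac{i_F^*\eta}{e_F}\right),
$$
where $\operatorname{res}_x$ is the coefficient of $x^{-1}$.

One would like to have $\pi_*\sigma=1$ for every group. This is impossible, and the obstruction applies to any fixed point formula. Theorem 6.1 shows that in $\mathbb K(n)$ the classes $\pi_*\sigma$ are exactly the characteristic classes $c$ for which $\int_{\mathcal M}c\,\eta$ is always determined by $\eta|_{X^T}$. We then decide when $c=1$ is allowed.

**Theorem 6.2.** *For Morava K-theory of height $n\ge1$ at $p$, the following are equivalent.*

1. *There is a class $\sigma$ with $\pi_*\sigma=1$.*
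2. *Any $n$ commuting elements of $K$ of $p$-power order lie in a torus.*
3. *Either $n=1$; or $n=2$ and $\pi_1(K)$ has no $p$-torsion; or $H^*(K;\mathbb Z)$ has no $p$-torsion.*

The height hypothesis cannot be dropped either. In mod $p$ cohomology, $\eta|_{X^T}$ does not determine $\int_{\mathcal M}\eta$ even for a free circle quotient (Section 9). Nevertheless, for free quotients, applying Theorem 4.1 to an equivariant extension of the diagonal gives a residue formula in *every* complex oriented theory (Theorem 7.2). In ordinary cohomology it computes $t(K)\int_{\mathcal M}\eta$, where $t(K)$ is Grothendieck's torsion index, and no smaller factor is possible (Proposition 7.3). For $U(k)$, for example, the denominator $k!$ becomes $1$.

The extensions of the residue formula known to us, such as those to singular quotients [JKKW] and to non-reductive groups [BK], do not see torsion. The geometric plan of our proof comes from the rational theory. We pass to the torus as Martin does [M2] (see [HL] for K-theory), and then cross walls along rays as in [GK], [GGK] and [M1].

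Integration over orbifolds in Morava K-theory is due to Cheng [Ch]. Formal group residues go back to Quillen's formula for projective bundles [Qu], and appear in Strickland's work on finite groups [S2]. Localization theorems of Atiyah–Bott type in such theories are studied in [BP] and [Ya]. The use of large heights to reach integral statements follows [AMS] and [PT]. The role of the torsion index in comparing $K$ with $T$ is developed in [HS]. The height two case of Theorem 6.2 rests on Looijenga's theorem, and the operators that occur there are of the kind constructed by Rains [R1].

Section 2 gives an elementary construction of the orbifold integral, and Section 3 defines the residue. Section 4 reduces Theorem 4.1 to the case of a torus, which is treated in Section 5. Section 6 concerns the factor $\pi_*\sigma$, and Section 7 passes to arbitrary theories. Section 8 describes the cohomology rings of quotients, and Section 9 contains two examples.

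## 2. Complex oriented theories and pushforwards

In this section we fix the theories to be used and construct integration over orbifolds in them.

A *complex oriented theory* is given by an associative ring spectrum $E$ with a central ring map $MU\to E$. Commutativity is not required, so $\mathbb K(n)$ at $p=2$ is allowed. We put $E_K^*(Y)=E^*(Y\times_KEK)$. Power series are understood in the graded sense.

A complex orientation of a real $K$-bundle is a stable isomorphism with a difference of complex $K$-bundles. A proper equivariant map with complex oriented stable normal bundle has a Gysin map. These maps are functorial and satisfy base change and the projection formula. If $i$ is the inclusion of the zero set of a transverse section of a complex bundle $V$, then $i_*1$ is the Euler class $e(V)$.

**Definition 2.1.** A nonzero integer is *admissible* if $E$ has finite height at each of its prime factors. A finite group is admissible if its order is.

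If $k$ is admissible, then $[k](x)$ divides a power of $x$ in $E^*[[x]]$. This follows from $[ab](x)=[a]([b](x))$.

A theory has finite height at $p$ as soon as one coefficient of $[p](x)$ is a unit and all earlier ones are nilpotent. This covers theories in which $p$ is invertible. It also covers the theories $\mathbb K_{p^r}(n)$ with coefficients $\mathbb Z/p^r[v_n^{\pm1}]$ used in [AMS] and [PT].

**Lemma 2.2.** *Let $Z$ be a compact $K$-manifold, possibly with boundary, whose stabilizers are finite and admissible.*

(a) *The Euler class of any equivariant line bundle $L$ is nilpotent in $E_K^*(Z)$.*

(b) *There are a compact complex $K$-manifold $\mathcal H$ and a class $y\in E_K^*(Z\times\mathcal H)$ such that $K$ acts freely on $Z\times\mathcal H$ and the pushforward of $y$ to $Z$ is $1$.*

*Proof:* (a) Let $k$ be the least common multiple of the orders of the stabilizers. By the slice theorem, finitely many invariant open sets on which $L^k$ is equivariantly trivial cover $Z$. So $e(L^k)=[k](e(L))$ is nilpotent. It divides a power of $e(L)$.

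(b) Let $\mathrm{Fl}$ be the manifold of complete flags in a faithful unitary representation of $K$, with tautological line bundles $L_i$. By (a), there is an $m$ such that $e(L_i)^m=0$ on $Z\times\mathrm{Fl}$ for all $i$. Let $\mathcal H$ be the fibre product over $\mathrm{Fl}$ of the bundles of Hopf manifolds
$$(L_i^{\oplus m}\setminus0)/2^{\mathbb Z}\cong S(L_i^{\oplus m})\times S^1 .$$
An element of $K$ fixing a point of $\mathcal H$ preserves a flag and acts trivially on its graded pieces, so it is the identity.

By the Gysin sequence, pushforward along a sphere bundle with zero Euler class is onto. Pushforward along $S^1$ or along a flag bundle is also onto. Changing an orientation only multiplies by a unit. Hence $E^*_K(Z\times\mathcal H)\to E_K^*(Z)$ is onto. $\square$

**Definition 2.3.** Let $Z$ be closed, with finite admissible stabilizers, and let $TZ/\mathfrak k$ have even rank and a complex orientation. For any $(\mathcal H,y)$ as in Lemma 2.2(b) and any $\eta\in E_K^*(Z)$, put
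$$\int_{Z/K}\eta=\int_{(Z\times\mathcal H)/K}y\,\eta\ \in E^* .$$

The right side is an integral over a closed stably complex manifold. In particular, it depends only on the restrictions of $\eta$ to compact subsets of the Borel construction. For complex cohomology, integration over the fibre shows that it is the usual orbifold integral.

**Proposition 2.4.** *The integral is independent of $(\mathcal H,y)$, and it is the usual integral if $K$ acts freely. Moreover:*

(a) *For an equivariant map $f:Z'\to Z$ we have $\int_{Z/K}f_*\eta=\int_{Z'/K}\eta$.*

(b) *The integral is invariant under complex oriented cobordisms with finite admissible stabilizers over which $\eta$ extends.*

(c) *For $\zeta\in E_T^*(Z)$ we have $\int_{Z/T}\zeta=\int_{Z/K}\pi_*\zeta$.*

(d) *Let $T'\times S^1$ act on $Q\times S^{2m-1}$ factor by factor, with $S^1$ acting by scalars. Let $x$ be the Euler class of the standard character of $S^1$. For $g\in E_{T'}^*(Q)[[x]]$,*
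$$\int_{(Q\times S^{2m-1})/(T'\times S^1)}g=\int_{Q/T'}\operatorname{res}_x\big(\theta(x)\,x^{-m}g\big).$$

*Proof:* Choose $(\mathcal H,y)$ for $Z$ and $(\mathcal H',y')$ for $Z'$, and integrate $yy'\eta$ over $(Z'\times\mathcal H\times\mathcal H')/K$. Pushing forward along $\mathcal H$ gives $\int_{Z'/K}\eta$. Pushing forward along $\mathcal H'$ and then $f$ gives $\int_{Z/K}f_*\eta$. This proves (a), and taking $f=\mathrm{id}$ proves independence. For a free action we may take $\mathcal H$ to be a point.

For (b), choose $(\mathcal H,y)$ on the cobordism. For (c), use the same pair for $T$ as for $K$.

For (d), use a pair for $Q$. The manifold to be integrated over is then $((Q\times\mathcal H)/T')\times\mathbb P^{m-1}$. Finally, $\int_{\mathbb P^{m-1}}x^j=[\mathbb P^{m-1-j}]$ for $j<m$. $\square$

## 3. Residues on the formal group

In this section we define the right side of the residue formula. Throughout Sections 3 to 5 we assume:

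**(H)** For every $q\in X$, the group of components of $T_q$ is admissible.

The weights of $T$ on the normal bundle of $F\in\mathcal F$ will be called the weights at $F$. A *flag at $F$* is a chain
$$0=V_0\subset V_1\subset\dots\subset V_l=\mathfrak t^*$$
in which $V_i$ has dimension $i$ and is spanned by weights at $F$.

Consider the finitely many subspaces spanned by weights at some $F$. In each nonzero such subspace $V$, choose a vector $\rho_V$ lying in no smaller one. Let $\Gamma$ be the weight lattice. For each pair $V'\subset V$ of codimension one, choose $\chi_{V',V}\in\Gamma\cap V$ which generates $(\Gamma\cap V)/(\Gamma\cap V')$ and lies on the same side of $V'$ as $\rho_V$.

A flag $V_\bullet$ now determines an open cone
$$\mathcal C(V_\bullet)=\mathbb R_{>0}\,\rho_{V_1}+\dots+\mathbb R_{>0}\,\rho_{V_l}$$
and a basis $\chi_i=\chi_{V_{i-1},V_i}$ of $\Gamma$. With $x_i=e(\chi_i)$ we have
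$$E_T^*(F)=E^*(F)[[x_1,\dots,x_l]]\ \subset\ E^*(F)((x_l))((x_{l-1}))\cdots((x_1)).\tag{3.1}$$

**Lemma 3.1.** *Let $V_\bullet$ be a flag at $F$. If $\beta\in V_i\setminus V_{i-1}$ is a weight at $F$ and $\beta\equiv a\chi_i \pmod{V_{i-1}}$, then $a$ is admissible. The class $e_F$ is a unit in the larger ring in (3.1).*

*Proof:* Choose weights $\beta_j\in V_j\setminus V_{j-1}$ at $F$, with $\beta_i=\beta$. Some point near $F$ has stabilizer $\bigcap_j\ker\beta_j$. The order of this group is $|\det(\beta_1,\dots,\beta_l)|$, a multiple of $a$. So $a$ is admissible by (H).

Since $e(\beta)\equiv[a](x_i)$ modulo $x_1,\dots,x_{i-1}$, the class $e(\beta)$ is a unit of $E^*((x_i))[[x_1,\dots,x_{i-1}]]$. By the splitting principle, $e_F$ differs from the product of the $e(\beta)$ by a central nilpotent element. $\square$

**Definition 3.2.** Let $h=\int_F\alpha/e_F$, where $\alpha\in E_T^*(F)$. For a flag $V_\bullet$ at $F$, expand $h$ using (3.1), and let $\operatorname{Res}_{V_\bullet}h$ be the coefficient of $(x_1\cdots x_l)^{-1}$ in $\theta(x_1)\cdots\theta(x_l)\,h$. For $\lambda\in\mathfrak t^*$ put
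$$\operatorname{Res}^\lambda h=\sum_{V_\bullet\,:\ \lambda\in\mathcal C(V_\bullet)}\operatorname{Res}_{V_\bullet}h ,$$
where the sum is over flags at $F$.

We call $\xi\in\mathfrak t^*$ *generic* if no vector $\mu_T(F)-\xi$ lies in a proper subspace spanned by weights and vectors $\rho_V$.

*Remark:* In complex cohomology $\theta=1$, and the $x_i$ are linear coordinates on $\mathfrak t$. Suppose all the $\rho_V$ are positive on one vector of the cone $\Lambda$ chosen in [JK]. Then Definition 3.2 is the expression of the Jeffrey–Kirwan residue as a sum over flags; compare [GK] and [SV].

## 4. Reduction to the maximal torus

In this section we state the residue formula in the form needed later and reduce it to the abelian case.

Give $X$ an invariant compatible almost complex structure. Our sign convention is that the moment map of the representation of weight $\beta$ is a negative multiple of $|z|^2\beta$. Give $K/T$ the complex structure whose weights at the base point are the positive roots.

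Let $\mathcal X$ be any almost complex $K$-manifold. Let $\phi:\mathcal X\to\mathfrak k^*$ be equivariant, with regular zero level $Z$ on which stabilizers are finite. Then
$$T\mathcal X|_Z\cong (TZ/\mathfrak k)\oplus\mathfrak k\oplus\mathfrak k^*.\tag{4.1}$$
An invariant inner product gives $\mathfrak k\oplus\mathfrak k^*$ a complex structure, sending $a\in\mathfrak k$ to $\langle a,\cdot\rangle$. So (4.1) gives $TZ/\mathfrak k$ a complex orientation. For a moment map it is the usual one on the reduced space.

**Theorem 4.1.** *Assume* (H). *Let $\epsilon\in\mathfrak t^*$ be generic, and so small that the segment $[0,\epsilon]$ consists of regular values of $\mu$. Then for all $\zeta\in E_T^*(X)$,*
$$\int_{Z/T}\zeta=\sum_{F\in\mathcal F}\operatorname{Res}^{\mu_T(F)-\epsilon}\left(\varpi_-\int_F\frac{i_F^*\zeta}{e_F}\right).\tag{4.2}$$
*If $\zeta=\sigma\eta$ with $\sigma\in E^*(BT)$ and $\eta\in E_K^*(X)$, the left side equals $\int_{\mathcal M}(\pi_*\sigma)\,\eta$.*

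The proof uses the following proposition, which is proved in Section 5.

**Proposition 4.2.** *Assume* (H). *Every generic $\xi$ is a regular value of $\mu_T$, and*
$$\int_{\mu_T^{-1}(\xi)/T}\zeta=\sum_{F\in\mathcal F}\operatorname{Res}^{\mu_T(F)-\xi}\int_F\frac{i_F^*\zeta}{e_F}.$$

*Proof of Theorem 4.1:* The last assertion is Proposition 2.4(c).

Let $\mathfrak n_\pm$ be the sum of the root planes, with the complex structure having weights $\pm\gamma$ for $\gamma>0$. The complex structure on $\mathfrak k\oplus\mathfrak k^*$ is $T$-invariantly homotopic to
$$(\mathfrak t\oplus\mathfrak t^*)\oplus\mathfrak n_+\oplus\mathfrak n_-,\qquad\mathfrak n_+\subset\mathfrak k,\quad\mathfrak n_-\subset\mathfrak k^* .$$
Indeed, on the two copies of a root plane both structures have weights $\gamma$ and $-\gamma$. They are therefore conjugate under the group of real $T$-linear automorphisms, which is the connected group $GL_2(\mathbb C)$.

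It follows that the orientation of $Z/T$ as a $K/T$-bundle over $\mathcal M$ is the one given by $TX-(\mathfrak t\oplus\mathfrak t^*)-\mathfrak n_-$. With this orientation, $\mu^{-1}([0,\epsilon])$ is a $T$-cobordism from $Z$ to $\mu^{-1}(\epsilon)$. The latter is the transverse zero set in $\mu_T^{-1}(\epsilon)$ of the $\mathfrak n_-$-component of $\mu$. By Proposition 2.4(a) and (b),
$$\int_{Z/T}\zeta=\int_{\mu_T^{-1}(\epsilon)/T}\varpi_-\,\zeta .$$
Now apply Proposition 4.2. $\square$

*Remark:* To recover [JK, Theorem 8.1], take complex cohomology and $\sigma=\varpi_+/|W|$. Apply the theorem to each homogeneous part of $\eta\,e^{i(\omega+\mu)}$. The constants differ only by the normalization of the weights and by the order of the generic stabilizer, which our integral takes into account.

## 5. The proof of Proposition 4.2

Here $K=T$ and $\mu=\mu_T$. We argue by induction on $l$, the case $l=0$ being trivial. We first push the level set along a ray until it breaks into sphere bundles over walls. We then evaluate each sphere bundle by comparing it with a projective space.

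Let $\mathcal X$ be an almost complex $T$-manifold carrying a class $\zeta$. Let $\phi:\mathcal X\to\mathfrak t^*$ be an invariant map whose zero set is compact and has finite admissible stabilizers. The stabilizers remain finite and admissible on an invariant compact neighbourhood of the zero set. Define $I(\mathcal X,\phi)$ to be the integral of $\zeta$ over the quotient of a small regular level of $\phi$ in that neighbourhood.

Two small regular values can be joined by a path transverse to $\phi$, so $I$ is well defined by Proposition 2.4(b). By Sard's theorem and the same proposition, $I$ is constant along any homotopy whose total zero set is compact with finite admissible stabilizers.

**The walls.** Let $q\in X$, let $S$ be the identity component of $T_q$, and let $V\subset\mathfrak t^*$ annihilate its Lie algebra. The component $Y$ of $X^S$ through $q$ is a compact Hamiltonian $T$-manifold, so it contains some $F\in\mathcal F$. For each such $F$, the weights at $F$ tangent to $Y$ are those lying in $V$. They span $V$, since otherwise a larger torus would fix $Y$. Also $\mu(Y)\subset\mu(F)+V$.

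Hence a generic $\xi$ is a regular value. If some circle acts trivially on $X$, both sides of the proposition vanish. Otherwise, put $\rho=\rho_{\mathfrak t^*}$ and consider the ray $\ell=\xi+\mathbb R_{\ge0}\,\rho$. By genericity, the stabilizers on $\mu^{-1}(\ell)$ have dimension at most one.

Call $Y$ a *wall* if $S$ is a circle and $\ell$ meets the hyperplane $\mu(Y)+V$. Write the intersection point as $\xi_Y=\xi+s_Y\rho$, where $s_Y>0$. Put
$$\chi=\chi_{V,\mathfrak t^*},\qquad x=e(\chi),\qquad T'=\ker\chi .$$
Then $T=T'\times S$, and $T'$ has weight lattice $\Gamma\cap V$. The $T'$-manifold $Y$ satisfies (H). The value $0$ is generic for its moment map $\mu-\xi_Y$, because a proper subspace of $V$ together with $\rho$ spans a proper subspace of $\mathfrak t^*$.

Let $Q_Y=Y\cap\mu^{-1}(\xi_Y)$, which may be empty, and let $N$ be the normal bundle of $Y$. The $Q_Y$ are disjoint. Their union is the set of points of $\mu^{-1}(\ell)$ with infinite stabilizer.

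**Lemma 5.1.** *Write points of $N$ as $(y,v)$. Then*
$$I(X,\mu-\xi)=\sum_Y I\big(N,\ \mu(y)-\xi_Y+(1-|v|^2)\chi\big).$$

*Proof:* Using tubular neighbourhoods, put
$$U_Y=\{(y,v):|\mu(y)-\xi_Y|<r,\ |v|<r\}.$$
For small $r$ these sets have disjoint closures, and their points with $v\neq0$ have finite stabilizers. Choose an invariant smooth function $h\ge0$ on $X$ which equals $|v|^2$ on each $U_Y$ and is positive on $\mu^{-1}(\ell)\setminus\bigcup Q_Y$.

For $t\ge0$, the zeros of $\mu-\xi-th\rho$ lie in $\mu^{-1}(\ell)\setminus\bigcup Q_Y$. So $I(X,\mu-\xi-th\rho)$ is independent of $t$. On the zero set $th$ is bounded uniformly in $t$. Hence for large $t$ all zeros lie in the $U_Y$.

On $U_Y$ consider the homotopy
$$\mu(y,uv)-\xi-t|v|^2\rho,\qquad0\le u\le1 .$$
At a zero we have $v\ne0$, because $\xi\notin\mu(Y)$. We also have $|v|^2=O(1/t)$. The point $\mu(y)\in\xi_Y+V$ lies within $O(|v|)$ of $\ell$, so $|\mu(y)-\xi_Y|=O(|v|)$. For large $t$ the zeros therefore stay in a compact subset of $U_Y$.

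At $u=0$ the map is $\mu(y)-\xi_Y+(s_Y-t|v|^2)\rho$, which is defined on all of $N$. Finally, move $s_Y$ and $t$ to $1$, and move $\rho$ to $\chi$ along a segment. This segment avoids $V$, so the zero set remains a sphere bundle over $Q_Y$. $\square$

By the splitting principle,
$$e(N)=\prod_j\big([a_j](x)+_E\,n_j\big),$$
where $+_E$ is the formal group law and the $n_j$ are $T'$-equivariant Chern roots. The $a_j$ are admissible by Lemma 3.1. So $e(N)$ is a unit as a Laurent series in $x$ wherever the $n_j$ are nilpotent. This holds in $E^*_{T'}(Q_Y)((x))$, by Lemma 2.2(a). It also holds over each finite subcomplex of $Y\times_{T'}ET'$.

By the Milnor sequence, there is a class $\zeta_Y\in E^*_{T'}(Y)$ whose restriction to each such subcomplex is
$$\operatorname{res}_x\big(\theta(x)\,\zeta/e(N)\big).\tag{5.1}$$

**Lemma 5.2.** *The term of $Y$ in Lemma 5.1 equals $\int_{Q_Y/T'}\zeta_Y$.*

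*Proof:* Work over $Q=Q_Y$. Choose $m\ge1$ and $g\in E_{T'}^*(Q)[[x]]$ with $e(N)\,g=x^m$. Let $L$ be the sum of $m$ copies of the character $\chi$. The sphere bundle $S(N\oplus L)$ over $Q$ is the zero set of
$$\mu(y)-\xi_Y+(1-|v|^2-|z|^2)\chi,\qquad z\in L,$$
and we orient its quotient by (4.1). Its stabilizers are finite and admissible: they are contained in $T_{(y,v)}$ if $v\neq0$, and in $T'_y$ if $z\ne0$.

Inside it, $S(N)$ is cut out transversally by the section $z$ of $L$, and $Q\times S(L)$ by the section $v$ of $N$. By Proposition 2.4(a),
$$\int_{S(N)/T}\zeta=\int_{S(N\oplus L)/T}x^m\zeta=\int_{S(N\oplus L)/T}e(N)\,g\,\zeta=\int_{(Q\times S(L))/T}g\,\zeta .$$

The function $(1-|z|^2)\chi$ is a moment map for $L$, so the last quotient has the product orientation of $Q/T'\times\mathbb P^{m-1}$. By Proposition 2.4(d), the last integral is the integral of (5.1) over $Q/T'$. This equals the integral of $\zeta_Y$, since the two classes agree on compact subsets of the Borel construction. $\square$

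*Proof of Proposition 4.2:* Apply the two lemmas, and then the induction hypothesis to each $Y$ with the inherited choices. We obtain
$$\int_{\mu^{-1}(\xi)/T}\zeta=\sum_Y\sum_{F\subset Y}\operatorname{Res}^{\mu(F)-\xi_Y}\int_F\frac{i_F^*\zeta_Y}{e_{F,Y}},\tag{5.2}$$
where $e_{F,Y}$ is the Euler class of the normal bundle of $F$ in $Y$.

A flag $V_\bullet$ at $F$ in $X$ amounts to a hyperplane $V=V_{l-1}$ together with a flag at $F$ in the corresponding submanifold $Y$. The vector $\mu(F)-\xi$ lies in $\mathcal C(V_\bullet)$ exactly when $Y$ is a wall and $\mu(F)-\xi_Y$ lies in the cone of the shorter flag.

Finally, $e_F=e_{F,Y}\,i_F^*e(N)$, and (5.1) takes the residue in the variable $x_l$ of (3.1). So the terms of (5.2) are, flag by flag, those of the proposition. $\square$

## 6. The factor $\pi_*\sigma$

In this section we show that the factor in Theorem 4.1 cannot be improved, and we decide when it can be taken to be $1$.

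Fix coordinates $x_i$ on $BT$, and for a monomial $x^J$ put $t_J=\int_{K/T}x^J\in MU^*$. When $|J|$ is the number $n_+$ of positive roots, $t_J$ is an integer. The greatest common divisor of these integers is the *torsion index* $t(K)$. We use two results of Borel [Bo]; see also [To].

- $\pi_1(K)$ has $p$-torsion if and only if some subgroup $(\mathbb Z/p)^2$ of $K$ lies in no torus.
- $H^*(K;\mathbb Z)$ has $p$-torsion if and only if some elementary abelian $p$-subgroup of rank at most $3$ lies in no torus. This is also equivalent to $p\mid t(K)$.

The image of $\pi_*$ is an ideal, and a class on $BK$ that restricts to a unit at a point is a unit. So $1$ lies in the image whenever $t(K)$ is invertible in $E^*$. For $f\in MU^*(BT)$, localization on $K/T$ gives [BE]
$$\pi^*\pi_*f=\sum_{w\in W}w(f/\varpi_+).\tag{6.1}$$
For example, for $U(k)$ with its standard coordinates, (6.1) shows that $\pi_*\sigma=1$ for the power series
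$$\sigma=\prod_ix_i^{k-i}\prod_{i<j}\frac{x_i-_Ex_j}{x_i-x_j}.$$
Restriction to $SU(2)$ gives the formula in the introduction.

**Theorem 6.1.** *Let $E=\mathbb K(n)$ and $c\in E^*(BK)$. Then $c$ lies in the image of $\pi_*$ if and only if the following holds: for every $X$ such that $K$ acts freely on $Z$, and every $\eta\in E^*_K(X)$ vanishing in $E^*_T(X^T)$, we have $\int_{\mathcal M}c\,\eta=0$.*

**Theorem 6.2.** *For $E=\mathbb K(n)$ at the prime $p$, with $n\ge1$, the following are equivalent.*

1. *There is a class $\sigma$ with $\pi_*\sigma=1$.*
2. *Any $n$ commuting elements of $K$ of $p$-power order lie in a torus.*
3. *Either $n=1$; or $n=2$ and $\pi_1(K)$ has no $p$-torsion; or $H^*(K;\mathbb Z)$ has no $p$-torsion.*

We begin by constructing test spaces. The first half of the next lemma is the Godeaux–Serre construction, in the form given in [Ek].

**Lemma 6.3.** *For every $m\ge1$ there is a smooth projective variety $B$ with an $m$-connected map to $BK\times\mathbb P^\infty$. Let $P\to B$ be the resulting principal $K$-bundle. There is a compact connected Hamiltonian $K$-manifold $X$ with an invariant map $f:X\to B$, such that $Z\cong P$ over $B$ and $f|_{X^T}$ factors through $P/T$.*

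*Proof:* Embed the complexification $G$ of $K$ in $SL(V)$, where $V$ is a unitary representation of $K$ with a trivial summand. Let $U\subset\mathbb P(\operatorname{Hom}(\mathbb C^r,V))$ be the set of surjections. The group $G$ acts freely on $U$, and $U$ is the locus where some maximal minor is nonzero. These minors are invariants, so $U/G$ is a smooth open subset of the projective GIT quotient.

As $r$ grows, the codimension of its complement tends to infinity, and so does the connectivity of $U/G\to BK\times\mathbb P^\infty$. For large $r$, a generic linear section $B$ of dimension $m$ is smooth and lies in $U/G$. Its inclusion is $m$-connected by the Lefschetz theorem for smooth quasi-projective varieties [GM, Part II, 1.2].

Next let $G_0$ be the closure of $G$ in $\mathbb P(\operatorname{End}V\oplus\mathbb C)$, with its action of $G\times G$. A homogeneous function on $G_0$ invariant under the second factor is a multiple of a power of the last coordinate. So the semistable locus for that factor is $G$. By the Kempf–Ness theorem, the zero set of its moment map is a single $K$-orbit. This orbit is $K$ itself, since elements of $\mathfrak k$ have trace zero.

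Choose a smooth projective $G\times G$-compactification $\bar G$ of $G$ which maps both to $G_0$ and to the wonderful compactification of the adjoint group [DP]. Give it the form $\omega_{FS}+\delta\omega'$, where $\omega_{FS}$ is pulled back from $G_0$ and $\omega'$ comes from an equivariant projective embedding. At $\delta=0$, the moment map of the second factor has $K$ as a regular zero level. So for small $\delta>0$ its zero level is $K\times K$-diffeomorphic to $K$.

The orbits of the wonderful compactification correspond to standard parabolic subgroups. On each orbit, the stabilizer in the second factor is the product of the unipotent radical and the centre of a Levi factor. It contains a maximal torus only on the closed orbit $K/T\times K/T$. Hence the set of points of $\bar G$ fixed by $1\times T$ maps to $K/T$, equivariantly for the first factor.

Put $X=P\times_K\bar G$, using the first factor. The coupling form plus a large multiple of a Kähler form of $B$ is symplectic [GLS]. The second factor acts with the moment map induced from $\bar G$, and both assertions follow. $\square$

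*Proof of Theorem 6.1:* One implication is Theorem 4.1. For the other, take $X$ as in Lemma 6.3. If $b\in E^*(B)$ vanishes on $P/T$, then $f^*b$ vanishes on $X^T$, so $\int_Bc(P)\,b=0$. Since $E^*$ is a graded field, Poincaré duality shows that $c(P)$ is a pushforward from $P/T$.

Choose a model of $BK$ with finite skeleta. Its $m$-skeleton lifts to $B$. So over each skeleton the set of solutions of $\pi_*\sigma=c$ is nonempty, and it is finite. The inverse limit of these sets is therefore nonempty. Finiteness also makes the $\lim^1$ terms vanish, so we obtain a solution over $BK$. $\square$

*Proof of Theorem 6.2:* For a formal group law of height $n$ over a field $k$ of characteristic $p$, consider the following statement.

**(S)** For some $f\in k[[x_1,\dots,x_l]]$, the power series $\sum_ww(f/\varpi_+)$ is a unit.

By (6.1), (S) says that some $t_J$ has nonzero image in $k$. Thus it is unaffected by extending $k$. It is also unaffected by a change of coordinate, which multiplies $\varpi_+$ by a unit. By Lazard's classification of formal groups, (S) depends only on $K$, $p$ and $n$. Applying this to the law of $\mathbb K(n)$, we see that (S) is equivalent to (1).

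*(S) implies (2).* Let $E_n$ be Morava E-theory. Some $t_J$ is a unit of $E_n^*$, so $\pi_*x^J$ is a unit of $E_n^*(BK)$. Hence pullback from $E_n^*(BA)$ to the $A$-equivariant cohomology of $K/T$ is injective for every finite subgroup $A$.

Suppose $A$ is an abelian $p$-group with $n$ generators that lies in no torus. Then it has no fixed point on $K/T$. Let $u$ be the product of the Euler classes of its nontrivial characters. This class vanishes near each orbit, so it is nilpotent on $K/T$, and hence in $E_n^*(BA)$.

On the other hand, the character homomorphism of [HKR, §6] at a generating $n$-tuple sends each factor of $u$ to a unit of a nonzero ring. This is a contradiction.

*(2) implies (3).* This follows from Borel's results.

*(3) implies (S).* If $p\nmid t(K)$, one of the integers $t_J$ is nonzero in $k$. If $n=1$, use the multiplicative law. Then $\varpi_+=\prod_{\gamma>0}(1-e^{-\gamma})$, and $f=1$ works by the Weyl denominator formula.

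Now let $n=2$, and suppose $\pi_1(K)$ has no $p$-torsion. Use the formal group $\hat C$ of a supersingular elliptic curve $C$ over $k=\overline{\mathbb F}_p$, with a local parameter as coordinate. Let $\Lambda_0\subset\Lambda_1$ be the coroot and cocharacter lattices. Since $\Lambda_1/\Lambda_0=\pi_1(K)$, the map $\hat C\otimes\Lambda_0\to\hat C\otimes\Lambda_1$ is a closed immersion. So we may assume that $K$ is simply connected and, by taking products, simple.

Put $\mathcal A=C\otimes\Lambda_0$. Looijenga's theorem [Lo] states that $\mathcal A/W$ is a weighted projective space. It holds in every characteristic by [Da] or [R2]. Let $R$ be the local ring of $\mathcal A$ at $0$. Then $R^W$ is a direct summand of a regular domain of characteristic $p$. Such a regular domain splits off from each of its finite extensions [Ho]. Applying this to its compositum with $R$ gives an $R^W$-linear map $D:R\to R^W$ with $D(1)=1$.

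By Galois theory, there is an $h$ in the fraction field of $R$ such that
$$D(f)=\sum_{w\in W}w(hf).$$
It suffices to prove that $h\varpi_+\in R$, for then $f=h\varpi_+$ satisfies (S).

Suppose an operator $D'=\sum_wh_ww$ preserves $R$, and let $a\in R$ and $u\in W$. Then $f\mapsto D'(af)-u(a)D'(f)$ also preserves $R$, and its coefficients are $h_w\,(w(a)-u(a))$. Starting from $D$, perform this operation once for each $u\ne1$. Only the coefficient of the identity survives, and we find
$$h\prod_{u\ne1}I_u\subset R ,$$
where $I_u$ is the ideal generated by all $a-u(a)$.

The ideal $I_u$ defines $\ker(1-u)\subset\mathcal A$. It therefore has height at least two unless $u$ is a reflection $s_\gamma$. For a reflection, $1-s_\gamma=\gamma^\vee\circ\gamma$. The map $\gamma^\vee:C\to\mathcal A$ is a closed immersion, because $\gamma^\vee$ is primitive in $\Lambda_0$. So $I_{s_\gamma}=(e(\gamma))$.

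Thus $h\varpi_+$ is regular at every prime of height one. Since $R$ is normal, it lies in $R$. $\square$

## 7. Extension of Theorem 4.1 to arbitrary theories

In this section $K$ acts freely on $Z$, so that integration over $\mathcal M$ is defined in every complex oriented theory. We compute it by applying Theorem 4.1 to a universal class.

**Lemma 7.1.** *Let $B$ be a finite complex, $j$ an integer and $p^r$ a prime power. There is a theory $E$, of finite height at every prime, into which $MU^j(B)/p^r$ injects under the natural map. Consequently, a class in $MU^j(B)$ is determined by its images in theories of finite height at every prime.*

*Proof:* Write $\pi_*MU=\mathbb Z[z_1,z_2,\dots]$ with $z_i$ of degree $2i$. Choose $m$ large, and then $n$ much larger. Kill the regular sequence
$$p^r,\qquad z_i^m\ \ (i\le m),\qquad z_i\ \ (i>m,\ i\ne p^n-1),$$
and invert $z=z_{p^n-1}$. The result is an associative $MU$-algebra $E$; see [S1] and [An].

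Its coefficient ring is $A[z^{\pm1}]$, where $A$ is a finite local ring independent of $n$. Modulo the nilpotent maximal ideal of $A$, the series $[p](x)$ begins with a unit times $x^{p^n}$. So $E$ has finite height at $p$. All other primes are invertible.

The map $MU/p^r\to E$ is an isomorphism on $\pi_i$ for $|i|<2m$. Hence, for large $m$,
$$MU^j(B)/p^r\subset(MU/p^r)^j(B)\cong E^j(B).$$
The last assertion follows because $MU^j(B)$ is a finitely generated abelian group. $\square$

For every compact Hamiltonian $T$-manifold $X'$, the map $MU_T^*(X')\to MU^*(X')$ is onto ([BP]; [PT, Theorem 1.5]). Let $T$ act on the first factor of $X\times X$, and choose a class $\Psi\in MU^{\dim X}_T(X\times X)$ extending the class of the diagonal. For any complex oriented $E$ and any $a\in E^*(X)$, put
$$\Psi(a)=\mathrm{pr}_{1*}(\Psi\cdot\mathrm{pr}_2^*a)\in E_T^*(X).$$
This is an equivariant extension of $a$.

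**Theorem 7.2.** *Suppose $K$ acts freely on $Z$.*

(a) *For each monomial $x^J$ there is a unique class $R_J\in MU^*(X)$ whose image, in every theory of finite height at all primes, is*
$$\sum_{F\in\mathcal F}\operatorname{Res}^{\mu_T(F)-\epsilon}\left(x^J\varpi_-\int_F\frac{\Psi|_{F\times X}}{e_F}\right).$$
*Only finitely many $R_J$ are nonzero.*

(b) *Let $E$ be any complex oriented theory, $\eta\in E_K^*(X)$ and $\sigma\in E^*(BT)$. There is a unique expansion $\sigma\eta=\sum_Jx^J\Psi(a_J)$ with $a_J\in E^*(X)$, and*
$$\int_{\mathcal M}(\pi_*\sigma)\,\eta=\sum_J\int_XR_J\,a_J.\tag{7.1}$$

*Proof:* Define $R_J=\int_{Z/T}x^J\Psi\in MU^*(X)$. It vanishes for large $|J|$, because the $x_i$ are nilpotent on the manifold $Z/T$. If $E$ has finite height at every prime, so does the theory $E^*(\,\cdot\times X)$. Formula (4.2) in that theory gives the stated image of $R_J$. Uniqueness follows from Lemma 7.1.

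For (b), let $X_m=X\times_T(S^{2m+1})^l$, a bundle over $(\mathbb P^m)^l$. Over each open subset $U$ of the base, $\Psi$ defines a map $E^*(U\times X)\to E^*(X_m|_U)$. These maps are the identity on fibres, so by Mayer–Vietoris they give an isomorphism
$$E^*(X)[x_1,\dots,x_l]/(x_1^{m+1},\dots,x_l^{m+1})\cong E^*(X_m).$$
The transition maps are onto, and passing to the limit gives the expansion.

For large $m$, the map from $Z/T$ to the Borel construction factors through $X_m$. We may therefore integrate term by term. Exchanging the order of integration gives
$$\int_{Z/T}x^J\Psi(a)=\int_XR_J\,a,$$
and (7.1) follows. $\square$

In ordinary cohomology, with any coefficient ring, we can choose $\sigma\in H^{2n_+}(BT;\mathbb Z)$ with $\pi_*\sigma=t(K)$. Then (7.1) computes $t(K)\int_{\mathcal M}\eta$. The next result shows that no formula using only the $T$-equivariant class of $\eta$ can have a smaller factor.

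**Proposition 7.3.** *Let $p^r$ divide $t(K)$. There are an $X$ with $K$ acting freely on $Z$, and a class $\eta\in H_K^*(X;\mathbb Z/p^r)$, such that $\int_{\mathcal M}\eta=1$ and $\eta$ maps to zero in $H_T^*(X;\mathbb Z/p^r)$.*

*Proof:* Use coefficients $\mathbb Z/p^r$, and take $X$ as in Lemma 6.3 with $m>2n_+$. Let $b\in H^d(B)$ be the class of a point, and put $\eta=f^*b$. Then $\int_{\mathcal M}\eta=1$.

Every class of degree $2n_+$ on $P/T$ comes from $BT\times\mathbb P^\infty$. Its integral over the fibre is therefore a multiple of $t(K)$, which is zero. By Poincaré duality, $b$ vanishes on $P/T$.

Choose $k$ so that $H_T^d(X)\to H^d(X_k)$ is injective. Then choose $n$ so large that $E=\mathbb K_{p^r}(n)$ satisfies $E^d=H^d$ naturally on complexes of dimension at most $\dim X_k$. Regard $b$ as a class in $E^d(B)$. Its pullback vanishes in $E_T^*(X^T)$.

The restriction $E_T^*(X)\to E_T^*(X^T)$ is injective by the usual Morse argument for a generic component of $\mu_T$; compare [PT]. Indeed, the Euler classes of the negative normal bundles divide the $e_F$, so by Lemma 3.1 they are not zero divisors. Thus $f^*b$ vanishes on $X_k$, and $\eta$ vanishes in $H_T^d(X)$. $\square$

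## 8. Relations in the cohomology of the quotient

In this section we combine the residue formula with the results of [PT]. These state that restriction from $X$ to $Z$ is onto in $K$-equivariant Morava K-theory. If $K$ acts freely on $Z$, it is also onto in equivariant cohomology with coefficients in $\mathbb Z$ or $\mathbb Z/p^r$.

**Corollary 8.1.** *Let $E=\mathbb K(n)$ satisfy the conditions of Theorem 6.2, and choose $\sigma$ with $\pi_*\sigma=1$. The cohomology ring $E_K^*(Z)$ of the orbifold $\mathcal M$ is the quotient of $E_K^*(X)$ by the ideal of classes $\eta$ for which the right side of (4.2) vanishes at $\zeta=\sigma\eta\eta'$ for every $\eta'\in E_K^*(X)$.*

*Proof:* It remains only to check that the pairing on $E_K^*(Z)$ is nondegenerate. Let $a\ne0$, and let $\mathrm{pr}:Z\times\mathcal H\to Z$ be as in Lemma 2.2. Since $\mathrm{pr}_*(y\,\mathrm{pr}^*a)=a$, the class $\mathrm{pr}^*a$ is nonzero. So it pairs nontrivially with some class $b$ on the manifold $(Z\times\mathcal H)/K$. By Proposition 2.4(a), $\int_{\mathcal M}a\,\mathrm{pr}_*b\ne0$. $\square$

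**Corollary 8.2.** *Let $K$ act freely on $Z$, put $A=\mathbb Z[1/t(K)]$, and choose $\sigma$ with $\pi_*\sigma=t(K)$. Then $H^*(\mathcal M;A)$ is the quotient of $H_K^*(X;A)$ by the following ideal. A class $\eta$ belongs to it if and only if the right side of (7.1) vanishes for $\eta\eta'$, for all prime powers $p^r$ with $p\nmid t(K)$ and all $\eta'\in H_K^*(X;\mathbb Z/p^r)$.*

*Proof:* A class in $H^*(\mathcal M;A)$ is zero exactly when all its reductions modulo such $p^r$ are zero. The intersection pairing over $\mathbb Z/p^r$ is perfect, and $t(K)$ is a unit there. $\square$

For products of tori and of the groups $U(k)$, $SU(k)$ and $Sp(k)$ we have $t(K)=1$. In these cases Corollary 8.2 describes the integral cohomology ring. It says nothing at primes dividing $t(K)$, and Proposition 7.3 shows that $T$-equivariant data cannot give the relations there.

## 9. Examples

The first example shows that the height hypothesis is needed. The second checks the formula on an orbifold with nonabelian stabilizer.

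*Example 1: a Hirzebruch surface.* Let $X$ be the toric surface whose moment polygon has vertices $(\pm1,0)$ and $(\pm(p+1),1)$. Let $K=S^1$ act with the first coordinate as moment map. The action on $Z$ is free, and $\mathcal M=\mathbb P^1$.

Let $\eta$ be dual to the sphere over the bottom edge. This sphere meets $Z$ in one orbit, so $\int_{\mathcal M}\eta=1$ in every theory. The class $\eta$ restricts to $[\mp p](x)$ at $(\pm1,0)$, and to zero at the other two vertices. If $E$ has finite height at $p$, Theorem 4.1 gives
$$\int_{\mathcal M}\eta=\operatorname{res}_x\frac{\theta(x)\,[-p](x)}{x\,[-p](x)}=1 .$$
In mod $p$ cohomology, however, $\eta$ vanishes at every fixed point.

*Example 2: binary cubics.* Let $K=SU(2)$ act on $X=\mathbb P(\mathrm{Sym}^3\mathbb C^2)$. Then $\mathcal M$ is a point whose stabilizer is the binary dihedral group $\Delta$ of order $12$. The two fixed points with $\mu_T>0$ have weights $(2,4,6)$ and $(-2,2,4)$. Taking $\sigma=[2](x)$, so that $\pi_*\sigma=2$, we get
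$$\int_{\mathcal M}2=\operatorname{res}_x\ \frac{\theta(x)}{[4](x)}\left(1+\frac{[-2](x)}{[6](x)}\right).$$

Let $E$ be a quotient $E_n/(p^k,u_1^k,\dots,u_{n-1}^k)$ of Morava E-theory. By Weierstrass preparation, the right side is the reduction of the sum of the residues at the torsion points of the formal group of $E_n$. The residue is $1/6$ at points of order $1$, $2$ or $3$, and $1/2$ at points of order $4$. The sum is therefore
$$\frac{3^n}{6}\quad(p=3),\qquad\qquad\frac{2^n+3(4^n-2^n)}{6}\quad(p=2).$$
In each case the numerator is the number of commuting $n$-tuples of elements of $p$-power order in $\Delta$, and the denominator is $|\Delta|/2$. This agrees with the character theory of [HKR].
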